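\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cO{{\cal O}}
\def\mS{\mathfrak{S}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}

\begin{document}

\begin{center}
{\Large\bf The constant Fourier mode of two-loop\\[2mm] modular graph functions by residues}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
D'Hoker and Duke determined the Laurent polynomial in the constant Fourier mode of the
modular graph functions $C_{a_1,a_2,a_3}$. We give a short proof of their theorem, which
applies the residue theorem and one Poisson summation directly to the defining series.
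The computation has no remainder to estimate. It also yields their two companion theorems,
on products of odd zeta-values and on the exponential terms, with explicit coefficients
and without differential equations. A binomial identity which they conjectured follows as
a by-product.
\end{abstract}

\section{Introduction and statement of the main result}

Modular graph functions are the $SL(2,\ZZ)$-invariant lattice sums from which the low energy
expansion of genus-one closed string amplitudes is built \cite{GRV,DGV}. At two loops they are
labelled by positive integers $a_1,a_2,a_3$, with weight $w=a_1+a_2+a_3$. For
$\tau=\tau_1+i\tau_2$ with $\tau_2>0$ they are given by,
\begin{equation}\label{C}
C_{a_1,a_2,a_3}(\tau)=
\sideset{}{'}\sum_{\substack{m_1+m_2+m_3=0\\ n_1+n_2+n_3=0}}\ \prod_{r=1}^3
\left(\frac{\tau_2}{\pi|m_r+n_r\tau|^2}\right)^{a_r}
\end{equation}
Here $m_r,n_r\in\ZZ$, and a prime always means that terms with a vanishing denominator are
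omitted. Our subject is the constant Fourier mode
$C^{(0)}(\tau_2)=\int_0^1 C_{a_1,a_2,a_3}(\tau)\,d\tau_1$.

Its Laurent polynomial was known at low weight from \cite{GRV,DGV,Zerbini}, and was obtained
for all weights by D'Hoker and Duke \cite{DD}. They write (\ref{C}) as a triple Mellin transform
of a theta function with its zero modes subtracted. After several Poisson resummations they
evaluate five of the six resulting pieces and bound the last. Their results on odd
zeta-values and exponential terms need a second argument, based on the Laplace equations of
\cite{DGV} and the diagonalization of that system. D'Hoker and Kaidi \cite{DK} treated all
Fourier modes of a larger class of functions, and refer to the same method for the reduction to
odd zeta-values. Another approach \cite{DoK,DKS,DKT} solves the Laplace equations by Poincar\'e
series and recovers the exponential terms by resurgence. Products of divisor sums, as in
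(\ref{E}) below, already appear there.

We shall derive all three theorems of \cite{DD} from one elementary computation. Throughout,
$Y=4\pi\tau_2$, the $B_k$ are the Bernoulli numbers, and $\sum_{\mS_3}$ denotes the sum over the
six permutations of $a_1,a_2,a_3$. The sum $\sum_{\alpha,\beta}$ runs over integers
$\alpha,\beta\ge0$ with $\alpha+\beta\le a_1-1$, and we set,
\begin{equation}
g_{a_1,a_2}(\alpha,\beta)=(-1)^{a_1}\binom{2a_1-2-\alpha-\beta}{a_1-1}
\binom{a_2+\alpha-1}{a_2-1}\binom{a_2+\beta-1}{a_2-1}
\end{equation}

\begin{thm}[D'Hoker--Duke]\label{t1}
One has $C^{(0)}=\cL+\cE$, where $\cE$ decays exponentially as $Y\to\infty$, and,
\begin{equation}\label{L}
\cL=c_w(-Y)^w+\sum_{k=1}^{w-1}c_{w-2k-1}\,\zeta(2k+1)\,Y^{w-2k-1}+c_{2-w}\,Y^{2-w}
\end{equation}
(a) The first coefficient is the rational number,
\begin{equation}\label{ca}
c_w=\sum_{k=0}^{a_2}\frac{B_{2k}\,B_{2w-2k}}{(2k)!\,(2w-2k)!}
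\binom{2a_2+2a_3-2k-1}{2a_3-1}+(a_2\leftrightarrow a_3)
\end{equation}
(b) With $\theta(x)=1$ for $x\ge0$ and $\theta(x)=0$ for $x<0$, the next ones are the rational
numbers,
\begin{align}\label{cb}
c_{w-2k-1}=\frac{2B_{2w-2k-2}}{(2w-2k-2)!}\sum_{\mS_3}\sum_{\alpha,\beta}&
(-1)^{a_1+a_3+\beta+1}\,\theta\Big(a_3+\Big\lfloor\frac{a_2+\beta}{2}\Big\rfloor-w+k+1\Big)
\nonumber\\ &\times g_{a_1,a_2}(\alpha,\beta)\binom{2k-2a_1+\alpha+\beta+1}{a_2+\alpha-1}
\end{align}
(c) With $\zeta(a,b)=\sum_{m,n\ge1}(m+n)^{-a}n^{-b}$, the last coefficient is,
\begin{equation}\label{cc}
c_{2-w}=(-1)^w c^0_{2-w}\,\zeta(2w-2)
+2\sum_{\mS_3}\sum_{k,\ell=1}^{a_1}Z_{k,\ell}(a_1,a_2,a_3)\,\zeta(2w-k-\ell-1,k+\ell-1)
\end{equation}
where $c^0_{2-w}$ and $Z_{k,\ell}=Z_{k,\ell}(a_1,a_2,a_3)$ are the integers,
\begin{align}
c^0_{2-w}&=\sum_{\mS_3}\sum_{\alpha,\beta}(-1)^{a_2+\beta}g_{a_1,a_2}(\alpha,\beta)
\binom{2a_2+2a_3+\alpha+\beta-2}{a_2+\alpha-1}\label{c0}\\
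Z_{k,\ell}&=\binom{a_1+a_2-k-1}{a_2-1}\binom{a_1+a_2-\ell-1}{a_2-1}
\binom{k+\ell-2}{k-1}\binom{2w-k-\ell-2}{w-k-1}
\end{align}
\end{thm}

This is Theorem 1.1 of \cite{DD}, with a misprint corrected.\footnote{In the arXiv version of
\cite{DD}, formula (\ref{c0}) is printed without the sum over $\mS_3$ and without the $-2$,
although both result from the calculation in section 4.2 there. For $C_{1,1,1}$ the printed
formula would give $c_{-1}=5\zeta(4)$. The known value is $0$, in agreement with (\ref{c0}).}
To state the other two theorems, let $[x^\alpha y^\beta]$ denote a Taylor coefficient at
$x=y=0$. For $\{i,j,r\}=\{1,2,3\}$ and $u,v\neq0$ we define,
\begin{equation}\label{Q}
Q_{ij}(u,v;t)=[x^{a_i-1}y^{a_j-1}]\;
\frac{e^{t(x/u+y/v-1)}}{(u-x)^{a_i}(v-y)^{a_j}(u-x+y)^{a_r}(v+x-y)^{a_r}}
\end{equation}
This is a polynomial in $1/u$ and $1/v$. Let $P_k(t)$ be the coefficient of
$u^{-2k-1}v^{2k+3-2w}$ in $e^t\sum_{i<j}Q_{ij}(u,v;t)$.

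\begin{thm}\label{t2}
The numbers $P_k(0)$ are integers, and,
\begin{equation}\label{odd}
c_{2-w}=4\sum_{k=1}^{w-3}P_k(0)\,\zeta(2k+1)\,\zeta(2w-2k-3)
\end{equation}
\end{thm}

\begin{thm}\label{t3}
Each $P_k$ lies in $\QQ[t]$ and has degree at most $w-3$. With
$\sigma_s(N)=\sum_{0<d|N}d^s$, the exponential part is,
\begin{equation}\label{E}
\cE=8\,Y^{2-w}\sum_{k=1}^{w-3}\sum_{N=1}^\infty
\sigma_{-2k-1}(N)\,\sigma_{2k+3-2w}(N)\,P_k(NY)\,e^{-NY}
\end{equation}
\end{thm}

These sharpen Theorems 1.2 and 1.3 of \cite{DD}, where the coefficients are unspecified rational
numbers and $\cE$ may contain incomplete $\Gamma$-functions.\footnote{We read the powers
multiplying $e^{-NY}$ in Theorem 1.3 of \cite{DD} as $Y^m$ with $2-w\le m\le w-3$, as in the
proof given there.}

In suitable variables, the summand of (\ref{C}) is a rational function with poles on six lines.
The idea of the proof is to close the contours so as to meet only points where exactly two of
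these lines cross. The residue at such a point is $Q_{ij}$. It involves only two of the $n_r$,
so the remaining sum factorizes, and a sign removes the even zeta-values.

Several ingredients have been used before. From \cite{DD} we retain the partition according to
which $n_r$ vanish, the residue (\ref{K}), and the partial fraction argument of
section~\ref{sec:c}. Summation with a hyperbolic cotangent is classical, and formula (\ref{ca})
is of the type studied in \cite{Szenes}. At $t=0$, the three-term formula (\ref{J3}) is a
one-dimensional case of the factorization of ``collinear'' Feynman integrals, which Davydychev
and Schr\"oder \cite{DS} obtained by solving recursion relations. With Navarrete \cite{DNS} they
used it to reduce thermal sum-integrals to products of zeta-values. The direct contour proof given
here works for all $t\ge0$, which is what makes the entire constant mode accessible. No result of
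these papers is assumed below.

\section{Modular graph functions and residues}

\subsection{Partitioning the sum}

We introduce the variables,
\begin{equation}
z_r=\frac{2\pi i}{Y}(m_r+n_r\bar\tau)=\frac{n_r}{2}+\frac{2\pi i}{Y}(m_r+n_r\tau_1)
\end{equation}
They satisfy $z_1+z_2+z_3=0$, $\bar z_r=n_r-z_r$, and $\pi|m_r+n_r\tau|^2/\tau_2=Y|z_r|^2$.
The terms of (\ref{C}) are positive, so we may group them according to $n=(n_1,n_2,n_3)$,
\begin{equation}\label{T}
C^{(0)}=Y^{-w}\sum_n T_n,\qquad
T_n=\int_0^1 d\tau_1\sideset{}{'}\sum_m\Phi_n,\qquad
\Phi_n=\prod_{r=1}^3\frac1{z_r^{a_r}(n_r-z_r)^{a_r}}
\end{equation}
We regard $\Phi_n$ as a rational function of $z_1$ and $z_3$. The number $T_n$ is unchanged by
$n\to-n$ and by permuting the pairs $(a_r,n_r)$. It therefore suffices to treat three cases:
$n=0$; $n_1>0=n_3$; and $n_1,n_3>0$. Integrals over $z_r$ will run upward along
$\Re z_r=n_r/2$.

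\subsection{The summation kernel}

Let $\Lambda=(2\pi i/Y)\ZZ$. The function,
\begin{equation}\label{kappa}
\kappa(z)=\frac Y2\coth\frac{Yz}{2}=\sum_{j\ge0}\frac{B_{2j}Y^{2j}}{(2j)!}z^{2j-1}
=\frac Y2\sum_{h\in\ZZ}e^{-|h|Yz}
\end{equation}
is odd and $\Lambda$-periodic, with simple poles of residue $1$ on $\Lambda$. The first expansion
holds near $z=0$ and the second for $\Re z>0$. For a rational function $K(z)=\cO(z^{-2})$, the
residue theorem gives,
\begin{equation}\label{sum}
\sideset{}{'}\sum_{z\in\Lambda}K(z)=-\sum_{\text{poles of }K}\Res\,K(z)\kappa(z)
\end{equation}
For positive integers $a,b$ and $s\ne0$, the binomial series gives,
\begin{equation}\label{rho}
\rho_{a,b}(s):=-\Res_{z=0}\frac{\kappa(z)}{z^a(s-z)^b}
=-\sum_{0\le2j\le a}\frac{B_{2j}Y^{2j}}{(2j)!}\binom{a+b-2j-1}{b-1}s^{2j-a-b}
\end{equation}

\subsection{The double residues}

\begin{lem}\label{l1}
(a) We have $Q_{ij}(u,v;t)=Q_{ji}(v,u;t)=Q_{ij}(-u,-v;t)$, and,
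\begin{equation}\label{q}
Q_{ij}(u,v;t)=e^{-t}\sum_{p=2}^{2w-4}\frac{q_{ij,p}(t)}{u^p\,v^{2w-2-p}}
\end{equation}
where $q_{ij,p}\in\QQ[t]$ has degree at most $w-3$ and $q_{ij,p}(0)\in\ZZ$.

\noindent
(b) Let $n_1>0$, $n_3\ge0$, and let $i<j$ satisfy $n_in_j\ne0$. Then,
\begin{equation}\label{res}
-\Res_{z_j=n_j}\ \Res_{z_i=0}\ \Phi_n\,e^{t(n_3z_1-n_1z_3)}
=\sgn(n_in_j)\,Q_{ij}\big(n_i,n_j;|n_in_j|\,t\big)
\end{equation}
where the inner residue is taken in $z_1$ at fixed $z_3$, and the outer one in $z_3$.
\end{lem}

To prove (a), we expand each factor of (\ref{Q}). This shows that $e^tQ_{ij}$ is homogeneous of
degree $2w-2$ in $1/u,1/v$ and is divisible by $(1/u)^{a_i+a_r}(1/v)^{a_j+a_r}$. Its degree in $t$
is at most $a_i+a_j-2\le w-3$. At $t=0$ only binomial series occur, and these have integer
coefficients. The first symmetry is the exchange of $x$ and $y$, and the second follows from
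homogeneity.

To prove (b), we use the coordinates $x=z_i$, $y=n_j-z_j$. The sign $\varepsilon=\sgn(n_in_j)$
is $+1$ for $(i,j)=(1,3)$ and $-1$ otherwise. Since the components of $z$ and of $n$ add up to
zero, we have, with $r$ the third index,
\begin{align}
z_r(n_r-z_r)&=(n_i-x+y)(n_j+x-y)\nonumber\\
n_3z_1-n_1z_3&=\varepsilon\,(n_jz_i-n_iz_j)=|n_in_j|\,(x/n_i+y/n_j-1)\\
dz_1\wedge dz_3&=\varepsilon\,dz_i\wedge dz_j=-\varepsilon\,dx\wedge dy\nonumber
\end{align}
Thus the function in (\ref{res}) is $x^{-a_i}y^{-a_j}$ times the function in (\ref{Q}), which is
holomorphic at $x=y=0$. The double residue extracts the required Taylor coefficient. (For
$(i,j)=(1,2)$, the change of coordinates shifts the circle of integration in $z_3$ by the much
smaller quantity $z_1$, which crosses no pole.) This proves the Lemma.

\section{The constant Fourier mode}

For $n\ne0$ and $h\in\ZZ$ we abbreviate, with the least common multiple taken positive,
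\begin{equation}\label{U}
U_n(h)=\sum_{i<j,\ n_in_j\ne0}\sgn(n_in_j)\,Q_{ij}\big(n_i,n_j;|h|\lcm(n_i,n_j)\,Y\big)
\end{equation}
By Lemma \ref{l1}(a), $U_n(h)$ has the same symmetries as $T_n$.

\subsection{Evaluating $T_0$}

For $n=0$ all $z_r$ lie in $\Lambda$, and
$\Phi_0=(-1)^ws^{-2a_1}z_2^{-2a_2}(s-z_2)^{-2a_3}$ with $s=-z_1$. We sum over $z_2$ using
(\ref{sum}). Since $\kappa(s-z)=-\kappa(z)$, the pole at $z_2=s$ contributes as the pole at
$z_2=0$ does, with $a_2$ and $a_3$ exchanged. Hence,
\begin{equation}
T_0=(-1)^w\sideset{}{'}\sum_{s\in\Lambda}s^{-2a_1}\rho_{2a_2,2a_3}(s)+(a_2\leftrightarrow a_3)
\end{equation}
By (\ref{sum}) again, $\sum'_{s\in\Lambda}s^{-2l}=-B_{2l}Y^{2l}/(2l)!$ for $l\ge1$. Inserting
(\ref{rho}), we obtain $Y^{-w}T_0=c_w(-Y)^w$ with $c_w$ as in (\ref{ca}).

\subsection{Evaluating $T_n$ when one $n_r$ vanishes}

Let $n=(\nu,-\nu,0)$ with $\nu>0$, so that $z=z_3\in\Lambda\setminus\{0\}$. The sum over $m_1$
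and the average over $\tau_1$ combine into an integral over all real values of $m_1+\nu\tau_1$,
\begin{equation}
T_n=Y\sideset{}{'}\sum_{z\in\Lambda}\int\frac{dz_1}{2\pi i}\,
\frac{(-1)^{a_3}}{z^{2a_3}\,z_1^{a_1}(\nu-z_1)^{a_1}(z+z_1)^{a_2}(\nu-z-z_1)^{a_2}}
\end{equation}
We close the contour to the left, around $z_1=0$ and $z_1=-z$. The substitution
$(z_1,z)\to(z_1+z,-z)$ exchanges these poles, as well as $a_1$ and $a_2$. Thus
$T_n=Y\sum'_{z\in\Lambda}K(z)+(a_1\leftrightarrow a_2)$, where multiplying three binomial series
gives,
\begin{equation}\label{K}
K(z)=\Res_{z_1=0}\Phi_n=\sum_{\alpha,\beta}
\frac{(-1)^{a_1+a_3+\beta}\,g_{a_1,a_2}(\alpha,\beta)}{z^a\,(\nu-z)^b\,\nu^c}
\qquad\quad
\begin{aligned}a&=a_2+2a_3+\beta\\ b&=a_2+\alpha\\ c&=2a_1-1-\alpha-\beta\end{aligned}
\end{equation}
We now apply (\ref{sum}). The pole at $z=0$ is covered by (\ref{rho}). At $z=\nu$, the last
expansion in (\ref{kappa}) and Lemma \ref{l1}(b), with $(i,j)=(1,2)$ and $t=|h|Y/\nu$, give the
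contribution $\frac Y2\sum_hU_n(h)$. This is symmetric in $a_1,a_2$, and so,
\begin{equation}\label{T1}
T_n=Y^2\sum_{h\in\ZZ}U_n(h)+Y\Big(\sum_{\alpha,\beta}(-1)^{a_1+a_3+\beta}
g_{a_1,a_2}(\alpha,\beta)\,\frac{\rho_{a,b}(\nu)}{\nu^c}+(a_1\leftrightarrow a_2)\Big)
\end{equation}
The vectors $n$ with exactly one zero entry lie on six half-lines. We sum the second term of
(\ref{T1}) over all of them, using $a+b+c=2w-1$. Its contribution to $C^{(0)}$ is,
\begin{equation}
2\sum_{\mS_3}\sum_{\alpha,\beta}(-1)^{a_1+a_3+\beta+1}g_{a_1,a_2}(\alpha,\beta)
\sum_{0\le2j\le a}\frac{B_{2j}}{(2j)!}\binom{a+b-2j-1}{b-1}
\frac{\zeta(2w-1-2j)}{Y^{w-1-2j}}
\end{equation}
Since $a\le2w-3$, the sums over $\nu$ converge and $k=w-1-j$ lies between $1$ and $w-1$. The
binomial coefficient equals $\binom{2k-c}{b-1}$, and the condition $2j\le a$ is the step function
in (\ref{cb}). We have therefore obtained the middle sum of (\ref{L}), with the coefficients
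(\ref{cb}).

\subsection{Evaluating $T_n$ when no $n_r$ vanishes}

Let $n_1,n_3>0$ and $d=\gcd(n_1,n_3)$. On the lines $\Re z_r=n_r/2$, the function $\Phi_n$ and
all its derivatives are $\cO(|z_1z_3|^{-2})$. Poisson summation in $m_1,m_3$ thus gives an
absolutely convergent series,
\begin{equation}
\sum_m\Phi_n=Y^2\sum_{k_1,k_3\in\ZZ}e^{-2\pi i(k_1n_1+k_3n_3)\tau_1}
\iint\frac{dz_1\,dz_3}{(2\pi i)^2}\,\Phi_n\,e^{iY\,\Im(k_1z_1+k_3z_3)}
\end{equation}
The average over $\tau_1$ retains the terms $(k_1,k_3)=h\,(n_3,-n_1)/d$ with $h\in\ZZ$. For these,
$k_1z_1+k_3z_3$ is purely imaginary, and the symmetry $z_r\to n_r-z_r$ shows that $h$ and $-h$
contribute equally. Hence,
\begin{equation}\label{J}
T_n=Y^2\sum_{h\in\ZZ}J_n\big(|h|Y/d\big),\qquad
J_n(t)=\iint\frac{dz_1\,dz_3}{(2\pi i)^2}\,\Phi_n\,e^{t(n_3z_1-n_1z_3)}
\end{equation}
For $t\ge0$ we close the $z_1$-contour to the left. It encloses two poles.
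\begin{itemize}
\item At $z_1=0$, the residue is $e^{-tn_1z_3}$ times a rational function of $z_3$ whose poles
are among $0$, $n_3$, $n_1+n_3$.
\item At $z_1=-z_3$, that is $z_2=0$, the residue is $e^{-t(n_1+n_3)z_3}$ times a rational function
of $z_3$ whose poles are among $-n_1$, $0$, $n_3$.
\end{itemize}
Both rational functions are $\cO(z_3^{-2})$, so we may close the $z_3$-contour to the right, which
is clockwise. The points enclosed are $(z_1=0,\,z_3=n_3)$, $(z_1=0,\,z_2=n_2)$ and
$(z_2=0,\,z_3=n_3)$. These are the three points of Lemma \ref{l1}(b), and we find,
\begin{equation}\label{J3}
J_n(t)=\sum_{i<j}\sgn(n_in_j)\,Q_{ij}\big(n_i,n_j;|n_in_j|\,t\big)
\end{equation}
Every pair $n_i,n_j$ has greatest common divisor $d$, so that $|n_in_j|/d=\lcm(n_i,n_j)$.
Therefore,
\begin{equation}\label{T2}
T_n=Y^2\sum_{h\in\ZZ}U_n(h)
\end{equation}

\section{The Laurent polynomial and the exponential terms}

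\subsection{Proof of Theorem \ref{t1}(a),(b) and of Theorems \ref{t2} and \ref{t3}}

The first two terms of (\ref{L}) have been accounted for. By (\ref{T1}) and (\ref{T2}), what
remains of $C^{(0)}$ is $Y^{2-w}\sum_{n\ne0}\sum_hU_n(h)$. For fixed $i<j$, the pair
$(u,v)=(n_i,n_j)$ in (\ref{U}) runs once through all pairs of non-zero integers, and
$N=h\lcm(u,v)$ runs through their common multiples. Thus,
\begin{equation}\label{main}
\sum_{n\ne0}\sum_{h\in\ZZ}U_n(h)=\sum_{N\in\ZZ}\ \sum_{u|N}\sum_{v|N}\sgn(uv)\sum_{i<j}Q_{ij}(u,v;|N|Y)
\end{equation}
where $u,v$ are non-zero divisors of either sign. The rearrangement is permitted, since by
(\ref{q}) the summand is $\cO\big((1+|N|Y)^{w-3}e^{-|N|Y}u^{-2}v^{-2}\big)$.

On each monomial of (\ref{q}), the sums over $u$ and $v$ factorize. The sum
$\sum_{u|N}\sgn(u)\,u^{-p}$ vanishes for even $p$. For odd $p$ it equals $2\zeta(p)$ if $N=0$,
and $2\sigma_{-p}(|N|)$ otherwise. The term $N=0$ of (\ref{main}) is independent of $Y$. It is
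the coefficient $c_{2-w}$, and it equals (\ref{odd}). The terms $N\ne0$ give (\ref{E}), which is
$\cO(e^{-Y})$ as $Y\to\infty$. The assertions about $P_k$ are contained in Lemma \ref{l1}(a).

\subsection{Proof of Theorem \ref{t1}(c)}\label{sec:c}

It remains to write $c_{2-w}=\sum_{n\ne0}U_n(0)$ in the form (\ref{cc}). For $n=(\nu,-\nu,0)$,
formulas (\ref{res}) and (\ref{K}) give,
\begin{equation}
U_n(0)=-\Res_{z=\nu}K(z)=\nu^{2-2w}\sum_{\alpha,\beta}(-1)^{a_1+a_3+\beta}
g_{a_1,a_2}(\alpha,\beta)\binom{a+b-2}{b-1}
\end{equation}
The sum over the six half-lines is $(-1)^wc^0_{2-w}\,\zeta(2w-2)$.

For $n_1,n_3>0$ we have $U_n(0)=J_n(0)$, and we argue as in section 4.3 of \cite{DD}. Put
$s=z_1+z_3$. On the contours $\Phi_n=|f|^2$, with $f=z_1^{-a_1}z_3^{-a_3}s^{-a_2}$. Partial
fractions at fixed $s$ give,
\begin{equation}
f=f_1+f_3,\qquad f_1=\sum_{k=1}^{a_1}\binom{a_1+a_3-k-1}{a_3-1}\frac1{z_1^k\,s^{w-k}}
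\end{equation}
where $f_3$ is obtained by exchanging the labels $1$ and $3$. Both are square integrable. At fixed
$s$, the poles of $f_1\bar f_3$ are at $z_1=0$ and at $z_1=s-n_3$, because $\bar z_3=n_3-s+z_1$.
Both lie to the left of the $z_1$-contour, so the cross terms integrate to zero. The integral of
$|f_1|^2$ factorizes in the variables $z_1$ and $s$, and each factor has the form,
\begin{equation}
\int_{\Re z=u/2}\frac{dz}{2\pi i}\,\frac1{z^k(u-z)^\ell}=\binom{k+\ell-2}{k-1}u^{1-k-\ell}
\qquad(u>0)
\end{equation}
The same applies to $|f_3|^2$, and we obtain,
\begin{align}\label{JR}
J_n(0)&=R_{a_1,a_3,a_2}(n_1,n_1+n_3)+R_{a_3,a_1,a_2}(n_3,n_1+n_3)\nonumber\\
R_{a_1,a_2,a_3}(u,v)&=\sum_{k,\ell=1}^{a_1}\frac{Z_{k,\ell}(a_1,a_2,a_3)}{u^{k+\ell-1}\,v^{2w-k-\ell-1}}
\end{align}
Summing over $n_1,n_3\ge1$ yields the double zeta-values of (\ref{cc}) for two of the six
permutations. The three choices of the pair of entries of equal sign supply all six, and
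$n\to-n$ supplies the factor $2$. Theorem \ref{t1} is proved.

\subsection{Examples}

For $C_{2,1,1}$, formula (\ref{Q}) gives $P_1=-1$. For $C_{3,1,1}$ it gives $P_1=0$ and
$P_2=-2(t+4)$. Hence, respectively,
\begin{align}
c_{-2}&=-4\,\zeta(3)^2, &\cE&=-\frac{8}{Y^2}\sum_{N\ge1}\sigma_{-3}(N)^2e^{-NY}\nonumber\\
c_{-3}&=-32\,\zeta(3)\zeta(5), &\cE&=-\frac{16}{Y^3}\sum_{N\ge1}\sigma_{-3}(N)\sigma_{-5}(N)(NY+4)e^{-NY}
\end{align}
Similarly, $c_{-4}=-68\,\zeta(5)^2$ for $C_{3,2,1}$ and $c_{-4}=240\,\zeta(5)^2$ for $C_{2,2,2}$.
These four values of $c_{2-w}$ agree with the table in the introduction of \cite{DD}.

\section{The identity behind the decomposition formula}

Formula (\ref{odd}) decomposes $c_{2-w}$ explicitly into odd zeta-values. Section 6 of \cite{DD}
derives another expression for such a decomposition, in terms of Euler polynomials, assuming an
identity which is Conjecture 6.2 there and is also assumed in \cite{DK}. We did not need this
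identity, but it follows from our two evaluations of $J_n(0)$. Define $r_m$ and $E_j(0)$ by,
\begin{equation}
R=R_{a_1,a_2,a_3}+R_{a_1,a_3,a_2}=\sum_{m=1}^{2a_1-1}\frac{r_m}{u^m\,v^{2w-2-m}},
\qquad \frac2{e^t+1}=\sum_{j\ge0}E_j(0)\frac{t^j}{j!}
\end{equation}

\begin{prop}[Conjecture 6.2 of \cite{DD}]
For $1\le k\le a_1-1$ we have,
\begin{equation}\label{X}
r_{2k}+\sum_{\ell=k}^{a_1-1}E_{2\ell-2k+1}(0)\binom{2w-2k-3}{2w-2\ell-4}\,r_{2\ell+1}=0
\end{equation}
\end{prop}

To prove the Proposition, we equate (\ref{J3}) and (\ref{JR}). With $Q_{ij}=Q_{ij}(n_i,n_j;0)$,
\begin{equation}
R_{a_1,a_3,a_2}(n_1,-n_2)+R_{a_3,a_1,a_2}(n_3,-n_2)=Q_{13}-Q_{12}-Q_{23}
\end{equation}
This holds for all positive integers $n_1,n_3$, and hence as an identity of rational functions on
the plane $n_1+n_2+n_3=0$. We add to it the identity with the labels $2$ and $3$ exchanged. The
right side becomes $-2Q_{23}$, so $R_{a_1,a_3,a_2}(n_1,-n_2)+R_{a_1,a_2,a_3}(n_1,-n_3)$ has no
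pole along $n_1=0$. Symmetrizing in $a_2,a_3$, we see that $R(u,v)+R(u,u-v)$ has no pole along
$u=0$. By homogeneity, $R(1,v)+R(1,1-v)=\cO(v^{2-2w})$ as $v\to\infty$.

The left side of this estimate is the Laplace transform of $F(t)-e^tF(-t)$, where
$F(t)=\sum_m r_m\,t^{2w-3-m}/(2w-3-m)!$. It follows that $F(t)-e^tF(-t)=\cO(t^{2w-3})$ as
$t\to0$. The odd and even parts of $F$ are thus related by,
\begin{equation}
F_{\rm odd}(t)+\Big(\frac2{e^t+1}-1\Big)F_{\rm even}(t)=\cO(t^{2w-3})
\end{equation}
Taking the coefficient of $t^{2w-3-2k}$ gives (\ref{X}).

\end{document}
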